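\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\modul}{\hbox{-mod}}
\newcommand{\nil}{\mathrm{nil}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Larsen--Lunts theorem]
{A short proof of the Larsen--Lunts theorem on Lie algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Lunts determined the finite dimensional Lie algebras whose
cohomology can be computed among the modules that are torsion for the
augmentation ideal. We give a short proof of their theorem over an arbitrary
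field, without Rees algebras or spectral sequences. Each of their conditions
says that one and the same module has no higher cohomology. As an application
we answer a question of Feldvoss.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $L$ a finite dimensional Lie algebra over $k$, and $I$ the
augmentation ideal of its enveloping algebra $U(L)$. Call a $U(L)$-module
\emph{torsion} if each of its elements is killed by a power of $I$. Write
$U(L)\modul$ for the category of finitely generated modules and $\cT$ for its
full subcategory of torsion modules. The inclusion induces a functor
$$\Phi_L:D^b(\cT)\to D^b_I(U(L)\modul),$$
whose target is the full subcategory of $D^b(U(L)\modul)$ on the complexes with
torsion cohomology.

Larsen and Lunts found exactly when this functor is an equivalence. Let
$L_1=L$, $L_{n+1}=[L,L_n]$ be the lower central series, $L_\infty$ its
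intersection, and $L_{\nil}=L/L_\infty$ the largest nilpotent quotient of $L$.

\begin{thm}[{\cite[Theorems 1.1 and 4.1]{LL}}]\label{thm A}
Each of the following conditions implies the other two.
\begin{enumerate}
\item $\Phi_L$ is an equivalence.
\item The inflation map $H^\bullet(L_{\nil},k)\to H^\bullet(L,k)$ is bijective.
\item The trivial module $k$ is not a subquotient of the $L_{\nil}$-module
$H^{>0}(L_\infty,k)$.
\end{enumerate}
In particular, all three hold if $L$ is nilpotent.
\end{thm}

The proof in \cite{LL} has two stages. The nilpotent case is deduced from the
Noetherian property of the Rees algebra $\bigoplus_n I^n$, which is obtained
from an explicit basis of every $I^n$. Conditions (2) and (3) are then compared
in the Hochschild--Serre spectral sequence. That comparison uses the theorems
of Lie and Engel and a vanishing lemma, proved by a second spectral sequence.

We replace both stages by the study of one module. Let $E$ be the injective
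hull of $k$ over $U(L_{\nil})$, and regard it as an $L$-module. Write $[V:k]$
for the multiplicity of $k$ as a composition factor of a finite dimensional
module $V$.

\begin{prop}\label{formula}
For every $q\geq 0$ we have $\dim H^q(L,E)=[H^q(L_\infty,k):k]$.
\end{prop}

This is a direct consequence of the exactness of $\Hom_{L_{\nil}}(-,E)$, and it
turns (3) into the condition $H^{>0}(L,E)=0$. Conditions (1) and (2) reduce to
the same vanishing once we know that $E$ is torsion, which takes one paragraph
to prove.

The tools are classical. That $E$ is torsion is a theorem of Levasseur
\cite{Le}; see also \cite{Da} and \cite[Theorem 3.2]{Fe}. We prove it by the
induction on central elements familiar from the work of McConnell \cite{Mc} and
Nouaz\'e--Gabriel \cite{NG} on the Artin--Rees property. The criterion in
Section \ref{sect criterion} is a form of the effaceability criterion of
\cite[Proposition 3.1.16]{BBD}. The idea of testing effaceability on one large
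module, and the vanishing theorem needed for nilpotent $L$, go back to Koszul
\cite{Ko}. Other treatments of the nilpotent case, in terms of coalgebras, are
in \cite[D.6]{Po} and \cite{Pa}. The proof of Proposition \ref{formula} follows
the pattern of the duality isomorphisms in \cite[VI.5]{CE}. What this note adds
is the use of the injective hull over $L_{\nil}$ as a coefficient module for
$L$, and the resulting proof of the whole theorem.

The proof occupies Sections \ref{sect criterion}--\ref{sect main}. The last two
sections are not needed for it. They contain an application and a short proof
of the theorem of \cite{LL} on the Rees algebra.

The field $k$ is arbitrary, Lie algebras are finite dimensional, and modules
are left modules. Besides general homological algebra, including the existence
of injective hulls, the proof uses only the following textbook facts
\cite[Chapter XIII]{CE}. The ring $U(L)$ is Noetherian, and is free on either
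side over $U(K)$ for every subalgebra $K\subset L$. The groups
$H^q(L,M)=\Ext^q_{U(L)}(k,M)$ are computed by the standard complex
$C^\bullet(L,M)=\Hom_k(\bigwedge^\bullet L,M)$, so they commute with directed
unions in $M$.

\section{A sufficient condition for equivalence}\label{sect criterion}

A module $V\in\cT$ is killed by some $I^n$, and each $I^jV/I^{j+1}V$ is finitely
generated over $U(L)/I=k$. Hence $\cT$ consists of the finite dimensional
modules all of whose composition factors are $k$. In particular, a nonzero
torsion module has a nonzero invariant vector.

For $V\in \cT$, the morphisms $k\to V[q]$ in $D^b(\cT)$ form the Yoneda group
$\Ext^q_\cT(k,V)$. In $D^b(U(L)\modul)$ they form $H^q(L,V)$, because $k$ has a
resolution by finitely generated free modules. So $\Phi_L$ gives maps
$$\phi^q_V:\Ext^q_\cT(k,V)\to H^q(L,V).$$

\begin{prop}\label{criterion}
Suppose that every $V\in\cT$ embeds in a torsion module $J$, not necessarily
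finitely generated, with $H^{>0}(L,J)=0$. Then $\Phi_L$ is an equivalence.
\end{prop}

\begin{proof}
The source and the target of $\Phi_L$ are generated by $k$ as triangulated
categories, so it is enough to show that the maps $\phi^q_V$ are bijective.
Indeed, $\Phi_L$ is then fully faithful by the five lemma, and its essential
image is a triangulated subcategory containing $k$.

We use induction on $q$, the case $q\leq 0$ being clear. Let $q>0$. An
inclusion $V\subset W$ in $\cT$ gives a commutative diagram with exact rows
$$
\minCDarrowwidth 16pt
\begin{CD}
\Ext^{q-1}_\cT(k,W) @>>> \Ext^{q-1}_\cT(k,W/V) @>>> \Ext^q_\cT(k,V)
   @>{a_W}>> \Ext^q_\cT(k,W)\\
@VV{\simeq}V @VV{\simeq}V @VV{\phi^q_V}V @VVV\\
H^{q-1}(L,W) @>>> H^{q-1}(L,W/V) @>>> H^q(L,V) @>{b_W}>> H^q(L,W).
\end{CD}
$$
Thus $\phi^q_V$ maps $\ker a_W$ bijectively onto $\ker b_W$.

Every element of $\Ext^q_\cT(k,V)$ is the class of an extension
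$0\to V\to W\to\cdots\to k\to 0$ in $\cT$, and lies in $\ker a_W$ for this $W$.
Hence $\phi^q_V$ is injective. Every element of $H^q(L,V)$ maps to zero in
$H^q(L,J)$, so it lies in $\ker b_W$ for some finitely generated $W$ with
$V\subset W\subset J$. Hence $\phi^q_V$ is surjective.
\end{proof}

\section{The injective hull of the trivial module}\label{sect hull}

Let $N$ be a nilpotent Lie algebra and $E$ the injective hull of $k$ over
$U(N)$. Thus $E$ is an injective module containing $k$, and every nonzero
submodule of $E$ contains this copy of $k$.

\begin{lemma}\label{central}
Let $M$ be a finitely generated $U(N)$-module such that every nonzero submodule
of $M$ has a nonzero invariant vector. Then $M$ is finite dimensional and all
its composition factors are $k$.
\end{lemma}

\begin{proof}
We use induction on $\dim N$, the case $N=0$ being clear. Choose $z\neq 0$ in
the center of $N$. It acts on $M$ by a module endomorphism; put $M_i=\ker z^i$.
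As $M$ is Noetherian, $M_n=M_{n+1}$ for some $n$. Then $z$ is injective on the
submodule $z^nM$, which therefore has no nonzero invariant vector and is zero.
So $M=M_n$. The induction hypothesis applies to $M_1$ as a module over
$U(N/kz)$. Since $z^i$ embeds $M_{i+1}/M_i$ in $M_1$, the conclusion for $M$
follows.
\end{proof}

\begin{cor}\label{hull}
{\rm (a)} The module $E$ is torsion.

{\rm (b)} Every finitely generated torsion $N$-module $V$ embeds in $E^r$ for
some $r$.

{\rm (c)} For every finite dimensional $N$-module $V$ we have
$\dim\Hom_N(V,E)=[V:k]$.
\end{cor}

\begin{proof}
(a) The lemma applies to each finitely generated submodule of $E$.

(b) Since $E^r$ is injective, an embedding of the invariants
$V^N\simeq k^r\subset E^r$ extends to a map $V\to E^r$. Its kernel is torsion
and has no nonzero invariant vector, so it is zero.

(c) Both sides are additive in short exact sequences, so we may take $V$
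simple. A nonzero map $V\to E$ is then injective and its image contains $k$, so
it is an isomorphism onto $k$. Thus both sides are $1$ if $V\simeq k$ and $0$
otherwise.
\end{proof}

\section{Proof of the main theorem}\label{sect main}

Now let $L$ be arbitrary. Put $K=L_\infty$ and $N=L_{\nil}$, and let $E$ be as
in Section \ref{sect hull}. Since $K\subset L_n\subset I^n$ for all $n$, the
ideal $K$ kills every torsion $L$-module. Also $I$ maps onto the augmentation
ideal of $U(N)$. Hence $L$ and $N$ have the same torsion modules, and the same
category $\cT$.

\begin{proof}[Proof of Proposition \ref{formula}]
Let $P$ be a free resolution of $k$ over $U(L)$. It is also a free resolution
over $U(K)$, and $\overline P=P/KP$ is a complex of $N$-modules. As $K$ kills
$E$ and $k$, and the functors $\Hom_N(-,E)$ and $\Hom_k(-,k)$ are exact, we get
\begin{align*}
H^q(L,E)&=H^q\bigl(\Hom_N(\overline P,E)\bigr)=\Hom_N(H_q(\overline P),E),\\
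H^q(K,k)&=H^q\bigl(\Hom_k(\overline P,k)\bigr)=H_q(\overline P)^*.
\end{align*}
The second line is an identification of $N$-modules.\footnote{For an $L$-module
$M$, an element $x\in L$ acts on $\Hom_K(P,M)$ by $(xf)(p)=xf(p)-f(xp)$. On
cohomology this agrees with the usual action defined on $C^\bullet(K,M)$.
Indeed, both give endomorphisms of the $\delta$-functor $H^\bullet(K,-)$ on
$L$-modules, and they agree in degree $0$. This $\delta$-functor is universal,
since injective $U(L)$-modules remain injective over $U(K)$.}
It shows that $H_q(\overline P)$ is finite dimensional and that
$[H_q(\overline P):k]=[H^q(K,k):k]$. Now apply Corollary \ref{hull}(c) to the
first line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
By Proposition \ref{formula}, condition (3) is equivalent to
\begin{equation}\label{acyclic}
H^{>0}(L,E)=0.
\end{equation}

$(3)\Rightarrow(1)$. By \eqref{acyclic} and Corollary \ref{hull}(a),(b),
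Proposition \ref{criterion} applies with $J=E^r$.

$(1)\Rightarrow(2)$. The functor $\Phi_L$ is $\Phi_N$ followed by restriction of
scalars along $U(L)\to U(N)$. So (1) implies that the composite
$$\Ext^\bullet_\cT(k,k)\to H^\bullet(N,k)\to H^\bullet(L,k)$$
is bijective. The algebra $N$ satisfies (3), as $N_\infty=0$, so the first map
is bijective by the implication just proved. Hence so is the second, which is
inflation.

$(2)\Rightarrow(3)$. For any $N$-module $M$, inflation
$H^\bullet(N,M)\to H^\bullet(L,M)$ is induced by the natural inclusion
$C^\bullet(N,M)\subset C^\bullet(L,M)$. It is therefore compatible with long
exact sequences and directed unions. By (2) it is bijective for $M=k$. So it is
bijective for all $M\in\cT$ by the five lemma, and then for $M=E$ by Corollary
\ref{hull}(a). But $H^{>0}(N,E)=0$ because $E$ is injective over $U(N)$. This
gives \eqref{acyclic}.
\end{proof}

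\subsection{Two examples}\label{examples}

Let $L=kx\ltimes K$, where $K$ is abelian and $x$ acts on $K$ by an invertible
operator $A$. Then $L_\infty=K$ and $H^q(K,k)=\bigwedge^qK^*$.

(A) Take $K=k$ and $A=1$, so that $L$ is the nonabelian Lie algebra of dimension
$2$. Then $x$ acts on $H^1(K,k)$ by $-1$. Hence \eqref{acyclic} holds, although
$L$ is not nilpotent. This is example (A) of \cite[\S4.1]{LL}.

(B) Take $k=\R$ and $K=\R^2$, and let $A$ have no real eigenvalue. Then
$H^1(K,k)$ is a simple module of dimension $2$, and $x$ acts on $H^2(K,k)$ by
$-\tr A$. So $\Phi_L$ is an equivalence exactly when $\tr A\neq 0$. The argument
in \cite{LL} takes finite dimensional simple $L_{\nil}$-modules to be one
dimensional, by Lie's theorem. As written, it therefore needs a supplement in
cases like this one, and in positive characteristic. The proof above needs
none.

\section{An application}

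Let $L$ act on $\Hom_k(U(L),k)$ by $(xf)(u)=f(ux)$, and let $U(L)^\natural$ be
the submodule of forms that vanish on some power of $I$. Koszul's vanishing
theorem says that $H^{>0}(L,U(L)^\natural)=0$ if $L$ is nilpotent. Feldvoss
\cite[Question after Corollary 3.3]{Fe} asked whether this vanishing implies
that $L$ is nilpotent. It does not.

\begin{cor}
For every $L$ and every $q\geq 0$ we have
$$\dim H^q(L,U(L)^\natural)=[H^q(L_\infty,k):k].$$
Thus $H^{>0}(L,U(L)^\natural)=0$ exactly when the conditions of Theorem
\ref{thm A} hold. In particular it vanishes for the nonabelian Lie algebra of
dimension $2$.
\end{cor}

\begin{proof}
By Proposition \ref{formula} and example (A), it suffices to show that
$E\simeq U(L)^\natural$. Choose a linear form $\lambda$ on $E$ that is nonzero
on $k$. As $E$ is torsion, sending $e\in E$ to the form $u\mapsto\lambda(ue)$
defines a homomorphism $E\to U(L)^\natural$. Its kernel does not contain $k$,
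so it is zero. The module $U(L)^\natural$ is torsion, hence is an
$L_{\nil}$-module, and so $U(L)^\natural=E\oplus E'$ for some submodule $E'$.
The invariants of $U(L)^\natural$ are the forms vanishing on $I$, a space of
dimension $1$. Therefore the torsion module $E'$ has no nonzero invariant
vector, and $E'=0$.
\end{proof}

\section{A remark on the Rees algebra}

The other theorem of \cite{LL} can also be proved without computing a basis of
$I^n$. For earlier work on Artin--Rees lemmas for nilpotent Lie algebras,
compare \cite{SW}. The argument for the ``only if'' direction below is that of
\cite{LL}.

\begin{prop}[{\cite[Theorem 1.3]{LL}}]
The Rees algebra $R=\bigoplus_{n\geq 0}I^nt^n\subset U(L)[t]$ is graded left
Noetherian if and only if $L_\infty=0$.
\end{prop}

\begin{proof}
Since $L_n\subset I^n$ and $[L_i,L_j]\subset L_{i+j}$, the subspace
$$\widetilde L=L\oplus L_1t\oplus L_2t^2\oplus\cdots$$
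is a Lie subalgebra of $R$. The algebra $R$ is generated by $L$ and $Lt$, so it
is a quotient of the enveloping algebra of $\widetilde L$. If $L_\infty=0$, then
$\widetilde L$ has finite dimension, and hence $R$ is left Noetherian.

Conversely, let $R$ be graded left Noetherian and $x\in L_\infty$. All the
elements $xt^n$ lie in $R$, so $xt^m\in\sum_{n<m}Rxt^n$ for some $m$. Comparing
coefficients of $t^m$ gives $x=ax$ with $a\in I$. Since $U(L)$ is a domain and
$a\neq 1$, we get $x=0$.
\end{proof}

\begin{thebibliography}{BBD}

\bibitem[BBD]{BBD} A. A. Beilinson, J. Bernstein and P. Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[CE]{CE} H. Cartan and S. Eilenberg, \emph{Homological Algebra},
Princeton University Press, 1956.

\bibitem[Da]{Da} R. P. Dahlberg, \emph{Injective hulls of Lie modules},
J. Algebra \textbf{87} (1984), 458--471.

\bibitem[Fe]{Fe} J. Feldvoss, \emph{Injective modules and prime ideals of
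universal enveloping algebras}, arXiv:math/0504539.

\bibitem[Ko]{Ko} J.-L. Koszul, \emph{Sur les modules de repr\'esentation des
alg\`ebres de Lie r\'esolubles}, Amer. J. Math. \textbf{76} (1954), 535--554.

\bibitem[LL]{LL} M. J. Larsen and V. A. Lunts, \emph{A note on Lie algebra
cohomology}, arXiv:2002.01967. All references are to the version of February
2020.

\bibitem[Le]{Le} T. Levasseur, \emph{Cohomologie des alg\`ebres de Lie
nilpotentes et enveloppes injectives}, Bull. Sci. Math. (2) \textbf{100}
(1976), 377--383.

\bibitem[Mc]{Mc} J. C. McConnell, \emph{The intersection theorem for a class of
non-commutative rings}, Proc. London Math. Soc. (3) \textbf{17} (1967),
487--498.

\bibitem[NG]{NG} Y. Nouaz\'e and P. Gabriel, \emph{Id\'eaux premiers de
l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente}, J. Algebra
\textbf{6} (1967), 77--99.

\bibitem[Pa]{Pa} G. Papayanov, \emph{A remark on cohomology of nilpotent Lie
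algebras}, arXiv:2303.09439.

\bibitem[Po]{Po} L. Positselski, \emph{Homological algebra of semimodules and
semicontramodules: Semi-infinite homological algebra of associative algebraic
structures}, arXiv:0708.3398.

\bibitem[SW]{SW} J. T. Stafford and N. R. Wallach, \emph{The restriction of
admissible modules to parabolic subalgebras}, Trans. Amer. Math. Soc.
\textbf{272} (1982), 333--350.

\end{thebibliography}

\end{document}
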